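\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Gh}{\widehat G}
\newcommand{\Om}{\Omega}
\newcommand{\acg}{A\rtimes_\alpha G}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ttg}{\tilde{\tilde\Gamma}}
\newcommand{\qos}{\mathcal Q^G(\Prim A)}

\begin{document}

\title[Generalized principal bundles]{Crossed products whose primitive ideal spaces are generalized principal $\widehat G$-bundles}
\author{Claude}
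\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact abelian group $G$ act on an arbitrary $C^*$-algebra $A$. We characterize when $\Prim(\acg)$ is a generalized principal $\Gh$-bundle, and when the dual action on it is proper modulo its stabilizers. We assume neither separability, nor continuity of the stabilizers, nor the existence of sections, and the first characterization needs no Hausdorff hypothesis. The Echterhoff--Williams characterization of $\sigma$-trivial primitive ideal spaces is a special case. We also show that the primitive ideal space for a spectrum-fixing action of $\Z^d$ on a continuous-trace algebra is always a quotient of a principal $\T^d$-bundle if and only if $d\le3$. This answers a question of Echterhoff and Williams in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,G,\alpha)$ be a $C^*$-dynamical system with $G$ locally compact abelian. The space $Y=\Prim(\acg)$ carries the dual action of $\Gh$ and is fibered over a quasi-orbit space $\Om$. This paper determines, in terms of $\alpha$, when $Y\to\Om$ behaves like a principal bundle whose structure group is a varying quotient of $\Gh$.

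Raeburn and Williams \cite{RW} introduced two notions for this purpose. A locally compact Hausdorff $\Gh$-space $Y$ is \emph{$\sigma$-proper} if its stabilizers $S_y$ vary continuously and $(y,\gamma S_y)\mapsto(y,\gamma y)$ is a proper map. It is \emph{$\sigma$-trivial} if, in addition, the orbit map has a continuous section. Building on work of Olesen and Pedersen \cite{OP}, Echterhoff and Williams \cite[Theorem~4.1]{EW1} proved that for separable systems $Y$ is $\sigma$-trivial exactly when $\Om$ is Hausdorff, certain subgroups $C_x\subseteq G$ depend continuously on $x\in\Om$, and there is a continuous choice of Green twisting maps $\tau^x$ with domain $C_x$ on the fibers of $A$.

Many natural bundles are not $\sigma$-trivial. Pointwise unitary actions on continuous-trace algebras give nontrivial ones \cite{OR}; see \cite{RW,Ec} for varying stabilizers. For separable commutative systems, $Y$ is always a quotient of $\Om\times\Gh$ \cite{W1}, although $\Om$ need not be Hausdorff and the stabilizers may jump. That result has since been extended to classes of groupoid algebras \cite{vWW,CN}. These descriptions all rest on special assumptions about the coefficient algebra.

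Our main result (Theorem~\ref{main}) applies to every abelian system. Call $Y$ \emph{$\sigma$-principal} if $(y,\gamma)\mapsto(y,\gamma y)$ is an open surjection onto $Y\times_\Om Y$. We show that this holds if and only if $C$ is upper semicontinuous and the twisting maps $\tau^x$ exist and vary continuously \emph{up to scalars}. The same condition on twisting maps, with $\Om$ Hausdorff and $C$ lower semicontinuous, characterizes properness modulo the stabilizers. Together the two results characterize $\sigma$-properness. In each case $Y$ is the space of all the twisting maps, and its continuous sections are the continuous choices of twisting maps. We thus recover the theorem of Echterhoff and Williams, without separability. For discrete $G$ we also obtain a necessary and sufficient condition for $Y$ to be Hausdorff.

One might hope that a $\sigma$-principal $Y$ has local sections when $\Gh$ is a Lie group, as free and proper actions do. Indeed, Echterhoff and Williams \cite[Open Question]{EW2} ask whether $Y$ is always a quotient of a principal $\Gh$-bundle when $G$ is compactly generated and fixes the spectrum of a continuous-trace algebra. Baggett and Packer \cite{BP} had obtained such a description for a class of two-step nilpotent groups. We show that for $G=\Z^d$ the answer is yes if $d\le3$ and no if $d\ge4$ (Theorem~\ref{rank}). For $d\ge4$ there may be no section over any nonempty open set.

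Section~\ref{s2} contains the definitions and some preliminary lemmas. In Section~\ref{s3} we identify primitive ideals with twisting maps and compare the topologies. The induced algebras of \cite{EW1} are not available over a non-Hausdorff base, and we replace them by an estimate for averages over $\Gh$. Section~\ref{s4} contains the main theorem and its corollaries, and Section~\ref{s5} treats local sections.

\section{Quasi-orbits and fields of Green twisting maps}\label{s2}

Throughout, $(A,G,\alpha)$ is an abelian dynamical system, $B=\acg$ and $Y=\Prim B$. We regard $A$ and the canonical unitaries $u_s$ as lying in $M(B)$, and put $u_f=\int f(s)u_s\,ds$. The dual action is $\gamma\cdot\ker(\pi\times v)=\ker(\pi\times\gamma v)$. We need the following form of the averaging used in Landstad duality (cf.\ \cite[\S7.8]{Ped}).

\begin{lem}\label{avg}
For each $f\in C_c(G)$ there is a bounded positive map $E_f:B\to A$ such that, for every covariant representation $(\pi,v)$,
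\begin{equation}\label{eavg}
\langle\pi(E_f(b))\xi,\eta\rangle=\int_{\Gh}\langle\rho_\gamma(u_f^*bu_f)\xi,\eta\rangle\,d\gamma,
\qquad\text{where }\rho_\gamma=\pi\times\gamma v.
\end{equation}
The elements $E_f(b)$ are dense in $A$, and $\alpha_s(E_f(b))=E_f(u_sbu_s^*)$.
\end{lem}

\begin{proof}
The integrand is continuous and bounded by $\|b\|\,\|\rho_\gamma(u_f)\xi\|\,\|\rho_\gamma(u_f)\eta\|$. By Plancherel's theorem its $L^1$-norm is at most $\|f\|_2^2\|b\|\|\xi\|\|\eta\|$. For $b\in C_c(G,A)$, let $E_f(b)$ be the value of $u_f^*bu_f\in C_c(G,A)$ at $e$. Then \eqref{eavg} is Fourier inversion. Taking $\pi$ faithful, we see that $E_f$ extends to $B$, is positive, and satisfies the last formula. If $b\in C_c(G,A)$ and $f$ runs through an approximate identity, then $E_f(b)\to b(e)$.
\end{proof}

Let $\Om$ be the set of ideals $\ker\pi$ with $\pi\times v$ irreducible, in the hull-kernel topology. Define $p:Y\to\Om$ by $p(\ker(\pi\times v))=\ker\pi$. For $x\in\Om$ we write $(A_x,G,\alpha^x)$ for the quotient system, $a(x)$ for the image of $a\in A$ in $A_x$, and $B_x=A_x\rtimes G$. Thus $\Prim B_x=p^{-1}(\overline{\{x\}})$. We identify the quasi-orbit space $\qos$ with the space of ideals $\bigcap_s\alpha_s(P)$, $P\in\Prim A$. For separable systems it equals $\Om$ \cite{Gr,GL}. In general the following suffices.

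\begin{lem}\label{quasi}
For $F\subseteq Y$ we have $\overline{\Gh F}=p^{-1}(\overline{p(F)})$. Hence $p$ is continuous and open, and its fibers are the quasi-orbits of $\Gh$. If either $\Om$ or $\qos$ is Hausdorff, then the two coincide and every $A_x$ is $G$-simple.
\end{lem}

\begin{proof}
Since $p(y)=\{a:aB\subseteq y\}$, the inclusion $\subseteq$ is clear. Suppose that $p(z)\in\overline{p(F)}$ and that $b\ge0$ lies in every member of $\Gh F$. By \eqref{eavg}, $E_f(b)$ lies in every member of $p(F)$, and so in $p(z)$. By \eqref{eavg} again, $u_f^*bu_f\in z$ for all $f$, so $b\in z$. This proves the formula. It implies that $p$ is continuous and maps closed invariant sets, which are saturated, to closed sets. As $p(U)=p(\Gh U)$, the map $p$ is open.

Both $\Om$ and $\qos$ consist of $G$-prime ideals, and every proper invariant ideal is an intersection of members of either family. If one family is Hausdorff, then the hull in it of a $G$-prime ideal, being irreducible, is a point. So that family contains all $G$-prime ideals, and these are maximal invariant ideals. They therefore belong to the other family as well.
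\end{proof}

A \emph{Green twisting map} for $\alpha^x$, with domain a closed subgroup $N$, is a strictly continuous homomorphism $\tau:N\to UM(A_x)$ such that $\Ad\tau_n=\alpha^x_n$ and $\alpha^x_s(\tau_n)=\tau_n$ for all $n\in N$, $s\in G$. We need a notion of continuity for families of these which makes sense for any $\Om$.

\begin{definition}\label{field}
Let $r:Z\to\Om$ be a continuous map and let $w_z\in UM(A_{r(z)})$ for $z\in Z$. The field $w$ is \emph{projectively continuous} if for all $z_0\in Z$, $c\in A_{r(z_0)}$ and $\eps>0$ there are $a,b\in A$ with $a(r(z_0))=c$, and scalars $\zeta_z\in\T$, such that
\[
\|w_z\,a(r(z))-\zeta_z\,b(r(z))\|<\eps\quad\text{for all $z$ in a neighborhood of $z_0$.}
\]
It is \emph{continuous} if one can always take $\zeta_z=1$.
\end{definition}

If $\Om$ is Hausdorff, then $A$ is the section algebra of a continuous $C^*$-bundle over $\Om$ \cite{Lee}. Continuity of $w$ then says just that $z\mapsto w_za(r(z))$ is a continuous map into this bundle for each $a\in A$.

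We say that $\gamma_i\to\gamma$ \emph{modulo} subgroups $H_i$ if $\gamma_ih_i\to\gamma$ for suitable $h_i\in H_i$. Given $V\subseteq\Gh$, a set $U\subseteq Y$ is \emph{$V$-small} if $z'\in Vz$ whenever $z,z'\in U$ and $p(z)=p(z')$.

\begin{definition}
(a) $Y$ is \emph{$\sigma$-principal} if, for every neighborhood $V$ of $1$, each point of $Y$ has a $V$-small neighborhood.

(b) $Y$ is \emph{proper modulo stabilizers} if it is Hausdorff and, whenever $(y_i)$ and $(\gamma_iy_i)$ both converge, a subnet of $(\gamma_i)$ converges modulo $S_{y_i}$.
\end{definition}

Condition (b) is a version of the wandering condition of \cite{W2}. Condition (a) is the openness property from the introduction. By Lemma~\ref{quasi} it forces the fibers of $p$ to be orbits. Hence (a) holds if and only if the fibers are orbits and
\begin{equation}\label{nets}
y_i\to y,\ \gamma_iy_i\to y\quad\Longrightarrow\quad\text{a subnet of $(\gamma_i)$ converges to $1$ modulo $S_{y_i}$.}
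\end{equation}

\begin{remark}\label{open}
If $Y$ is $\sigma$-principal and $s$ is a continuous section of $p$ over an open set $W$, then $(x,\gamma)\mapsto\gamma s(x)$ is an open map of $W\times\Gh$ onto $p^{-1}(W)$. Indeed, if $U$ is $V$-small and $s(W_0)\subseteq U$, then $Vs(W_0)\supseteq U\cap p^{-1}(W_0)$.
\end{remark}

Let $\mathfrak K(G)$ be the compact space of closed subgroups of $G$ in Fell's topology. For every locally compact abelian group, $N\mapsto N^\perp$ is a homeomorphism of $\mathfrak K(G)$ onto $\mathfrak K(\Gh)$ \cite{W3,Co}.

\begin{lem}\label{both}
Suppose that $y_i\to y$ and $S_{y_i}\to H$. If $Y$ is $\sigma$-principal then $S_y\subseteq H$, and if $Y$ is Hausdorff then $H\subseteq S_y$. Moreover, $Y$ is $\sigma$-proper if and only if it is both $\sigma$-principal and proper modulo stabilizers.
\end{lem}

\begin{proof}
The first inclusion is \eqref{nets} for a constant net $\gamma_i\in S_y$, and the second follows from uniqueness of limits. So (a) and (b) together make the stabilizers continuous, and (b) makes $(y,\gamma S_y)\mapsto(y,\gamma y)$ proper.

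Conversely, if $Y$ is $\sigma$-proper, this map is a closed embedding. Thus orbits are closed and are the fibers of $p$. The quotient map $(y,\gamma)\mapsto(y,\gamma S_y)$ is open because the stabilizers are continuous. Lifting convergent nets through it gives (b) and \eqref{nets}.
\end{proof}

\begin{lem}\label{char}
Let $N_i\to L$ in $\mathfrak K(G)$, let $N\in\mathfrak K(G)$, and let $\gamma_i\in\Gh$. Suppose that $\gamma_i(n_i)\to1$ whenever, along a subnet, $n_i\in N_i$ converges to a point of $N$. Then a subnet of $(\gamma_i)$ converges modulo $N_i^\perp$ to some $\gamma\in(L\cap N)^\perp$. If $L\subseteq N$, we may take $\gamma=1$.
\end{lem}

\begin{proof}
We may assume that the graphs $\Gamma_i$ of $\gamma_i|_{N_i}$ converge to some $\Gamma$ in $\mathfrak K(G\times\T)$. By hypothesis $\Gamma\cap(N\times\T)=(L\cap N)\times\{1\}$. In particular $\T$ embeds in $(G\times\T)/\Gamma$, and its identity character extends to that group. So $\Gamma^\perp\subseteq\Gh\times\Z$ contains an element $(\bar\gamma,1)$, and necessarily $\gamma\in(L\cap N)^\perp$. If $L\subseteq N$, then $\gamma=1$ will do. Since $\Gamma_i^\perp\to\Gamma^\perp$, along a subnet there are $(\bar\chi_i,1)\in\Gamma_i^\perp$ with $\chi_i\to\gamma$. Here $\chi_i$ agrees with $\gamma_i$ on $N_i$.
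\end{proof}

\section{Twisting maps and primitive ideals}\label{s3}

For $x\in\Om$ put
\[
H_x=\bigcap\{S_y:p(y)=x\},\qquad C_x=H_x^\perp,
\]
and let $T_x$ be the set of Green twisting maps for $\alpha^x$ with domain $C_x$. For a space $r:Z\to\Om$ over $\Om$, put $Z^C=\{(z,n)\in Z\times G:n\in C_{r(z)}\}$. This section is devoted to the following theorem.

\begin{thm}\label{twist}
Suppose that $T_x\ne\emptyset$ for all $x\in\Om$. Then the fibers of $p$ are orbits, and there is an equivariant bijection $y\mapsto\tau^y$ of $Y$ onto $\coprod_xT_x$, determined by
\begin{equation}\label{pres}
\pi(\tau^y_n)=v_n\qquad(y=\ker(\pi\times v),\ n\in C_{p(y)}).
\end{equation}
The following are equivalent.
\begin{enumerate}
\item For one, hence every, choice of $\tau^x\in T_x$, the field $(x,n)\mapsto\tau^x_n$ is projectively continuous on $\Om^C$.
\item If $(y_i,n_i)\to(y,n)$ in $Y^C$ and $\gamma_iy_i\to y$, then $\gamma_i(n_i)\to1$.
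\item The field $(y,n)\mapsto\tau^y_n$ is continuous on $Y^C$.
\end{enumerate}
When these hold, a map $s$ from a topological space $Z$ to $Y$ is continuous if and only if $p\circ s$ is continuous and the field $(z,n)\mapsto\tau^{s(z)}_n$ is continuous on $Z^C$.
\end{thm}

We begin with a single fiber. The equivalence in the next result is the one-point case of \cite[Theorem~3.1]{EW1}, which goes back to \cite{OP}. We include a short proof.

\begin{prop}\label{fiber}
$T_x$ is nonempty if and only if there is a continuous equivariant map $R:\Prim B_x\to\Gh/H_x=\widehat{C_x}$. For any such $R$,
\begin{equation}\label{spec}
p(y)=x,\quad y'\in\Prim B_x,\quad R(y')=R(y)\quad\Longrightarrow\quad y'\in\overline{\{y\}}.
\end{equation}
In this case $p^{-1}(x)$ is one orbit, with stabilizer $H_x$, and \eqref{pres} defines an equivariant bijection of it onto $T_x$.
\end{prop}

\begin{proof}
Given $\tau\in T_x$, the map $n\mapsto\chi_n=\tau_n^*u_n$ is a strictly continuous homomorphism into the central unitaries of $M(B_x)$. Let $R(z)(n)$ be the scalar value of $\chi_n$ at $z$. It is continuous in $z$, and
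\[
|R(z)(n)-R(z)(m)|\,\|b+z\|\le\|(\chi_n-\chi_m)b\|.
\]
As the sets $\{z:\|b+z\|>1\}$ form an open cover, $R(z)(n)$ is jointly continuous. So $R$ is continuous, and it is clearly equivariant.

Conversely, given $R$, the Dauns--Hofmann theorem provides central unitaries $\chi_n$ with values $R(z)(n)$. They are strictly continuous in $n$, since the sets $\{z:\|b+z\|\ge\eps\}$ are compact. Put $\tau_n=u_n\chi_n^*$. For irreducible $\pi\times v$, the operator $\rho_\gamma(\tau_n)$ is independent of $\gamma$. So Lemma~\ref{avg}, applied to $A_x$, gives $\tau_nE_f(b)=E_f(\tau_nb)$ in $M(B_x)$. Hence $\tau$ is a strictly continuous homomorphism into $UM(A_x)$, and $\tau\in T_x$.

For \eqref{spec}, use Lemma~\ref{quasi} to find $\gamma_iy\to y'$. Applying $R$ and passing to a subnet, we get $\gamma_ih_i\to1$ with $h_i\in H_x$. The constant net $y=(\gamma_ih_i)^{-1}\gamma_iy$ then converges to $y'$.

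Since $Y$ is $T_0$, it follows that $R$ maps $p^{-1}(x)$ bijectively onto $\widehat{C_x}$. If $R$ comes from $\tau$, then $\tau^y=R(y)\tau$ solves \eqref{pres}. The solution is unique because $\pi$ is faithful on $M(A_x)$. So $y\mapsto\tau^y$ is equivariant and injective, and its range contains the arbitrary element $\tau$ of $T_x$.
\end{proof}

For the rest of this section all $T_x$ are nonempty. We regard states of $A_x$ as states of $A$.

\begin{lem}\label{states}
For each $y\in Y$ there is a state $\varphi$ of $A_{p(y)}$ with the following property. Every net $y_i\to y$ has a subnet for which there are states $\varphi_i$ of $A_{p(y_i)}$ such that
\[
\varphi_i(\tau^{y_i}_{n_i}a)\to\varphi(\tau^y_na)\qquad(a\in A)
\]
whenever $(y_i,n_i)\to(y,n)$ in $Y^C$ along a further subnet. In particular $\varphi_i\to\varphi$.
\end{lem}

\begin{proof}
Fix a pure state $\omega$ of $B$ whose representation has kernel $y$. The map from pure states to $Y$ is open \cite[3.4.11]{Di}, so along a subnet there are pure states $\omega_i\to\omega$ lying over $y_i$. The bounded net $u_{n_i}a$ converges strictly to $u_na$. Since the $\omega_i$ and $\omega$ are all states, $\omega_i(u_{n_i}a)\to\omega(u_na)$. By \eqref{pres} we may take $\varphi_i=\omega_i|_A$ and $\varphi=\omega|_A$.
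\end{proof}

The main step is to produce norm estimates from the topology of $Y$.

\begin{prop}\label{key}
In Theorem~\ref{twist}, \textup{(2)} implies \textup{(3)}.
\end{prop}

\begin{proof}
Fix $(y,m)\in Y^C$ and $\eps>0$. Put $x=p(y)$, and let $c\in A_x$ with $\|c\|\le1$. Call an open neighborhood $U$ of $y$ \emph{good} if $m$ has a neighborhood $O$ such that
\[
|\gamma(n)-1|\le\eps\quad\text{whenever } z,\gamma z\in U\text{ and }n\in O\cap C_{p(z)}.
\]
Every orbit in $\Prim B_x$ meets a good set. Indeed, with $R$ as in Proposition~\ref{fiber}, the orbit contains a point $y'$ with $R(y')=R(y)$. Equivariance of $R$ gives $S_{y'}\subseteq H_x$, so $(y',m)\in Y^C$. Condition (2) at $(y',m)$ yields an open $U\ni y'$ and an $O$ as above, and $y\in U$ by \eqref{spec}.

Let $J_U$ be the ideal of $B$ with primitive ideal space $U$. Let $\mathcal D$ be the $\alpha$-invariant cone of finite sums $a=\sum_jE_{f_j}(b_j)$, where $0\le b_j\in J_{U_j}$ and each $U_j$ is good, with corresponding neighborhood $O_j$. For such a sum put $a_n=\sum_jE_{f_j}(u_nb_j)$, a norm continuous function of $n\in G$.

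Let $z=\ker(\pi\times v)\in\bigcap U_j$ and $n\in C_{p(z)}\cap\bigcap O_j$. By \eqref{eavg} and \eqref{pres},
\[
\langle\pi(\tau^z_na-a_n)\xi,\eta\rangle
=\sum_j\int_{\Gh}(1-\gamma(n))\langle\rho_\gamma(u_{f_j}^*b_ju_{f_j})\xi,v_n^*\eta\rangle\,d\gamma.
\]
The $j$th integrand vanishes unless $\gamma z\in U_j$, and then $|1-\gamma(n)|\le\eps$. By the Cauchy--Schwarz inequality the right side has modulus at most
\[
\eps\,\|\pi(a)^{1/2}\xi\|\,\|\pi(a)^{1/2}v_n^*\eta\|.
\]
Put $d=(1+a)^{-1/2}$, $q=dad$ and $F(n)=\alpha_n(d)a_nd$. Replace $\xi$ by $\pi(d)\xi$ and $\eta$ by $\pi(\alpha_n(d))\eta$. Since $\|q\|\le1$, we obtain
\begin{equation}\label{est}
\|\tau^z_n\,q(p(z))-F(n)(p(z))\|\le\eps.
\end{equation}

We claim that $a$ can be chosen so that $\|(1-q(x))c\|<\eps$. First, $\mathcal D$ annihilates no nonzero vector in a nondegenerate representation of $A_x$. Otherwise, being $\alpha$-invariant, it would annihilate a vector $\xi\ne0$ in the associated regular representation $(\pi,v)$. Then \eqref{eavg} gives $\rho_\gamma(J_U)\rho_\gamma(u_f)\xi=0$ for all $f$, and so $\rho_\gamma(J_U)\xi=0$, for all $\gamma$ and all good $U$. But the translates of the good sets cover $\Prim B_x$, so the translates of the $J_U$ span a dense subspace of $B_x$. Thus $\xi=0$, a contradiction.

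Now $1-q=(1+a)^{-1}$ decreases as $a$ runs through the directed set $\mathcal D$. In any nondegenerate representation of $A_x$, its strong limit is dominated by the kernel projection of each element of $\mathcal D$, and so is zero. By Dini's theorem on the quasi-state space, $\|c^*(1-q(x))c\|\to0$. This proves the claim.

Finally, lift $c$ to a contraction $\tilde c\in A$, and $(1-q(x))c$ to $k\in A$ with $\|k\|<\eps$. Then $a'=q\tilde c+k$ lifts $c$. With $b=F(m)\tilde c$, \eqref{est} gives $\|\tau^z_na'(p(z))-b(p(z))\|<3\eps$ for $(z,n)$ near $(y,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twist}]
The first assertion is Proposition~\ref{fiber}. In particular, two elements of $T_x$ differ by a character. Since $Y^C\to\Om^C$ is an open surjection, (3) implies (1).

Assume (1), and consider nets as in (2). Put $x_i=p(y_i)$. It suffices to prove $\gamma_i(n_i)\to1$ along a subnet. Apply Lemma~\ref{states} to $(y_i)$ and to $(\gamma_iy_i)$, obtaining states $\varphi_i,\varphi_i'\to\varphi$. Choose $c\in A_{p(y)}$ with $\varphi(\tau^y_nc)=1$. Given $\eps$, choose a lift $a$ of $c$ and $b\in A$ such that eventually $\|\tau^{y_i}_{n_i}a(x_i)-\zeta_ib(x_i)\|<\eps$. Since $\varphi_i(b)-\varphi_i'(b)\to0$,
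\[
\limsup|\varphi_i(\tau^{y_i}_{n_i}a)-\varphi'_i(\tau^{y_i}_{n_i}a)|\le2\eps.
\]
But $\varphi_i(\tau^{y_i}_{n_i}a)\to1$ and $\gamma_i(n_i)\varphi_i'(\tau^{y_i}_{n_i}a)\to1$. So $\limsup|\gamma_i(n_i)-1|\le2\eps$, and (2) follows. With Proposition~\ref{key}, this proves the equivalence.

The ``only if'' part of the last assertion follows from (3). For the converse let $z_i\to z$, and put $y_i=s(z_i)$, $y=s(z)$, $x_i=p(y_i)$ and $x=p(y)$. It suffices to find a subnet of $(y_i)$ converging to $y$. As $p$ is open, we may assume that $\gamma_iy_i\to y$ for some $\gamma_i$, that $C_{x_i}\to L$, and that $\varphi_i$ are states as in Lemma~\ref{states} for $(\gamma_iy_i)$.

Suppose that $n_i\in C_{x_i}$ converges to $n\in C_x$. Choose $c$ as before, and choose $a,b$ by continuity of the field at $(z,n)$. Then $|\varphi(b)-1|<\eps$, and hence $\limsup|\varphi_i(\tau^{y_i}_{n_i}a)-1|\le2\eps$. On the other hand $\gamma_i(n_i)\varphi_i(\tau^{y_i}_{n_i}a)\to1$. So $\gamma_i(n_i)\to1$.

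By Lemma~\ref{char}, we may now assume that $\gamma_i\to\gamma$ modulo $H_{x_i}$, where $\gamma\in(L\cap C_x)^\perp=\overline{L^\perp H_x}$. The set $\{\delta\in\Gh:y_i\to\delta y\}$ contains $\gamma^{-1}$. It is closed and $H_x$-invariant, and it is $L^\perp$-invariant because $S_{y_i}\to L^\perp$. Therefore it contains $1$.
\end{proof}

\section{Main Theorem}\label{s4}

We call $C:\Om\to\mathfrak K(G)$ \emph{upper semicontinuous} if $L\subseteq C_x$ whenever $x_i\to x$ and $C_{x_i}\to L$. This says that $\Om^C$ is closed in $\Om\times G$. We call $C$ \emph{lower semicontinuous} if instead always $L\supseteq C_x$. Continuity is the conjunction of the two.

\begin{thm}\label{main}
Let $(A,G,\alpha)$ be any abelian dynamical system, and consider the condition
\begin{itemize}
\item[(T)] each $\alpha^x$ has a Green twisting map $\tau^x$ with domain $C_x$, and $(x,n)\mapsto\tau^x_n$ is projectively continuous on $\Om^C$.
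\end{itemize}
Then $\Prim(\acg)$ is
\begin{itemize}
\item[(a)] $\sigma$-principal if and only if \textup{(T)} holds and $C$ is upper semicontinuous;
\item[(b)] proper modulo stabilizers if and only if \textup{(T)} holds, $\Om$ is Hausdorff, and $C$ is lower semicontinuous;
\item[(c)] $\sigma$-proper if and only if \textup{(T)} holds, $\Om$ is Hausdorff, and $C$ is continuous.
\end{itemize}
In each case \eqref{pres} identifies $\Prim(\acg)$ with $\coprod_xT_x$. The continuous sections of $p$ over any $W\subseteq\Om$ are exactly the choices of $\tau^x\in T_x$ for which $(x,n)\mapsto\tau^x_n$ is continuous on $W^C$.
\end{thm}

Part (c) follows from (a), (b) and Lemma~\ref{both}, and the final assertions follow from Theorem~\ref{twist}. It remains to prove (a) and (b).

\begin{proof}[Proof of necessity]
Fix $y\in Y$ and put $x=p(y)$. We first construct a map $R$ as in Proposition~\ref{fiber}.

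In case (a) the fibers of $p$ are orbits, so $S_y=H_x$. Given $z\in\Prim B_x$, choose $\gamma_iy\to z$. The $V$-small neighborhoods of $z$ show that $(\gamma_iH_x)$ is a Cauchy net in the complete group $\Gh/H_x$, and that its limit $R(z)$ is independent of the net. If $z,z'$ lie in one $V$-small open set, then $R(z')R(z)^{-1}$ lies in the closure of the image of $V$. So $R$ is continuous, and it is equivariant.

In case (b) the orbit relation is closed. Hence the fibers of $p$ are closed orbits, $\Prim B_x=\Gh y$, and $\Om$ is Hausdorff because $p$ is open. The definition, applied to the constant net $y_i=y$, shows that $R(\gamma y)=\gamma H_x$ is continuous.

In both cases, then, $T_x\ne\emptyset$. Let $(y_i,n_i)\to(y,n)$ in $Y^C$ and $\gamma_iy_i\to y$. In either case every subnet has a subnet along which $\gamma_ih_i\to\gamma\in S_y$, with $h_i\in S_{y_i}$. Along it $\gamma_i(n_i)=(\gamma_ih_i)(n_i)\to\gamma(n)=1$. So (T) holds by Theorem~\ref{twist}.

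Finally let $x_i\to x$ and $C_{x_i}\to L$. Lift a subnet to $y_i\to y$. Then $S_{y_i}\to L^\perp$, and Lemma~\ref{both} gives $L\subseteq C_x$ in case (a) and $L\supseteq C_x$ in case (b).
\end{proof}

\begin{proof}[Proof of sufficiency]
By (T), the fibers of $p$ are orbits, $S_y=C_{p(y)}^\perp$, and condition (2) of Theorem~\ref{twist} holds. Let $y_i\to y$, put $x=p(y)$, and pass to a subnet with $C_{p(y_i)}\to L$.

In case (a) we have $L\subseteq C_x$, so condition (2) and Lemma~\ref{char} give \eqref{nets}.

In case (b) suppose that $\gamma_iy_i\to y'$. Since $\Om$ is Hausdorff, $y'=\delta y$ for some $\delta$, and so $\delta^{-1}\gamma_iy_i\to y$. By condition (2) and Lemma~\ref{char}, a subnet of $(\gamma_i)$ converges modulo $S_{y_i}$. To see that $Y$ is Hausdorff, take all $\gamma_i=1$. Each $n\in C_x\subseteq L$ is a limit of elements $n_i\in C_{p(y_i)}$ along a subnet, and condition (2) gives $\delta(n)=\lim\delta(n_i)=1$. Hence $y'=y$.
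\end{proof}

If $\Om$ is Hausdorff, then $p^{-1}(x)=\Prim B_x$, so $H_x$ is the subgroup $\ttg(\alpha^x)$ of the Connes spectrum used in \cite{OP,EW1}. If $C$ is also continuous, then a continuous choice of $\tau^x\in T_x$ is exactly a \emph{generalized Green twisting map} with domain $\Om^C$ in the sense of \cite[Definition~2.7]{EW1}. (Continuity on the right is automatic, as $a\tau_n=\tau_n\alpha_{n^{-1}}(a)$.) We use the same term for arbitrary $\Om$ and $C$. Part (c) and Lemma~\ref{quasi} now give \cite[Theorem~4.1]{EW1} without its separability hypothesis.

\begin{cor}
For any abelian system, $\Prim(\acg)$ is $\sigma$-trivial if and only if $\qos$ is Hausdorff, $x\mapsto C_x=\ttg(\alpha^x)^\perp$ is continuous, and there is a generalized Green twisting map with domain $\Om^C$.
\end{cor}

Part (a) gives a version with no Hausdorff hypothesis. It identifies the systems whose primitive ideal space has the form found in \cite{W1} for commutative $A$.

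\begin{cor}
There is a continuous open equivariant surjection $\Om\times\Gh\to\Prim(\acg)$ over $\Om$ if and only if $C$ is upper semicontinuous and there is a generalized Green twisting map with domain $\Om^C$.
\end{cor}

\begin{proof}
Such a surjection provides a section, and the image of $\Om\times\gamma V$ is $VV^{-1}$-small. So Theorem~\ref{main}(a) applies. The converse follows from Theorem~\ref{main} and Remark~\ref{open}.
\end{proof}

When $\Gh$ is compact, every Hausdorff $Y$ is proper modulo stabilizers. Part (b) therefore gives the following.

\begin{cor}
If $G$ is discrete abelian, then $\Prim(\acg)$ is Hausdorff if and only if $\qos$ is Hausdorff, $C$ is lower semicontinuous, and \textup{(T)} holds.
\end{cor}

\begin{ex}
Let $G=\Z/2$. For the reflection on $C[-1,1]$ we have $\Om=[0,1]$, $C_0=G$, and $C_x$ trivial for $x>0$. So (a) applies and (b) does not. Next let $G$ act on $C([0,1],M_2)$ by conjugation with $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. On the subalgebra of functions which are diagonal at $0$, $C_0$ is trivial and $C_x=G$ for $x>0$. So (b) applies and (a) does not. On the subalgebra of functions which are scalar at $0$, we have $\Om=[0,1]$, $C\equiv G$, and every $T_x$ nonempty, but projective continuity fails at $0$.
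\end{ex}

\section{Continuous-trace algebras and local sections}\label{s5}

In this section the system is separable, $A$ has continuous trace, and $G$ acts trivially on $X=\hat A$. Thus $\Om=X$, and $\alpha^x_s=\Ad w_{x,s}$ for unitaries $w_{x,s}$ which are unique up to scalars. The \emph{symmetrizer} $\Sigma_x$ consists of those $n$ for which $w_{x,n}$ commutes with every $w_{x,s}$. It is known that $\Prim B_x$ is $\Gh$-homeomorphic to $\widehat{\Sigma_x}$ \cite{HORR}. So $C_x=\Sigma_x$, and $T_x\neq\emptyset$ by Proposition~\ref{fiber}.

\begin{prop}\label{ct}
For such systems, $Y$ is always $\sigma$-principal.
\end{prop}

\begin{proof}
Fix $(x_0,m)\in X\times G$. Choose $q,k\in A$ such that $q(x)$ is a rank-one projection near $x_0$ and $k(x_0)=w_{x_0,m}q(x_0)$. Near $x_0$ we have
\[
(\alpha_s(q)kq)(x)=\zeta(x,s)\,w_{x,s}\,q(x)
\]
for scalars $\zeta(x,s)$, with $|\zeta|$ continuous and $\zeta(x_0,m)=1$. If $a=\sum a_jqa_j'$, then $\zeta(x,s)w_{x,s}a(x)=\sum(\alpha_s(a_jq)kqa'_j)(x)$. Hence
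\[
\zeta(x,s)w_{x,s}a(x)\to w_{x_0,m}a(x_0)\quad\text{as }(x,s)\to(x_0,m)
\]
in the bundle of $A$. These $a(x_0)$ are dense in $A_{x_0}$, so the same holds for every $a\in A$. This proves (T). If $(x_0,m)$ is a limit of points of $X^C$, then applying $\alpha_t$ to this convergence shows that $\alpha_t$ fixes $w_{x_0,m}$. So $X^C$ is closed, and Theorem~\ref{main}(a) applies.
\end{proof}

For a locally trivial principal $\Gh$-bundle $Z$ over $X$, let $Z/{\sim}$ be the quotient obtained by dividing the fiber over each $x$ by $\Sigma_x^\perp$. The question of \cite{EW2} is whether, for compactly generated $G$, the space $Y$ always has this form.

\begin{thm}\label{rank}
Let $G=\Z^d$.
\begin{itemize}
\item[(a)] If $d\le3$, then $Y$ is always $\Gh$-homeomorphic over $X$ to some $Z/{\sim}$.
\item[(b)] If $d\ge4$, there is a spectrum-fixing action on $C_0(\R^{d(d-1)/2},\mathcal K)$ for which $p$ has no continuous section over any nonempty open set. For this action $Y$ is not homeomorphic to any $Z/{\sim}$.
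\end{itemize}
\end{thm}

\begin{proof}[Proof of \textup{(a)}]
For $\theta=(\theta_{jk})_{j<k}\in\T^3$ and $s,t\in\Z^3$, put $\omega_\theta(s,t)=\prod_{j<k}\theta_{jk}^{s_kt_j}$ and $\Sigma_\theta=\{s:\omega_\theta(s,\cdot)=\omega_\theta(\cdot,s)\}$. Let $P_\theta$ be the set of maps $\lambda:\Sigma_\theta\to\T$ with $\lambda(s+t)=\omega_\theta(s,t)\lambda(s)\lambda(t)$. Since $\omega_\theta$ is symmetric on $\Sigma_\theta$, the set $P_\theta$ is nonempty, and it is a compact coset of $\widehat{\Sigma_\theta}$. We first choose $\lambda_\theta\in P_\theta$ so that each $\theta\mapsto\lambda_\theta(s)$ is continuous on $X_s=\{\theta:s\in\Sigma_\theta\}$.

In suitable additive coordinates, $X_s=\{\theta\in\R^3/\Z^3:\theta\times s\in\Z^3\}$. For $s\ne0$ this is a finite disjoint union of circles parallel to $s$. Enumerate the distinct circles which occur as $D_1,D_2,\dots$. Any two have finite intersection. Let $t_k$ generate the infinite cyclic group $\{s:D_k\subseteq X_s\}$.

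We construct continuous maps $g_k:D_k\to\T$ inductively, so that for every $\theta$ some $\lambda\in P_\theta$ satisfies $\lambda(t_j)=g_j(\theta)$ for all $j\le k$ with $\theta\in D_j$. At each of the finitely many points where $D_k$ meets an earlier circle, take a $\lambda$ which works at stage $k-1$ and put $g_k(\theta)=\lambda(t_k)$. Extend $g_k$ continuously to $D_k$ in any way. At the remaining points of $D_k$ only $\lambda(t_k)$ is prescribed, and every value is attained because $t_k$ has infinite order. By compactness some $\lambda_\theta\in P_\theta$ satisfies all the conditions at $\theta$. On $D_k$, the function $\lambda_\theta(mt_k)$ is $g_k(\theta)^m$ times a power of $\omega_\theta(t_k,t_k)$. This gives the required continuity.

Now let $Z$ consist of all $z=(x,w_1,\dots,w_d)$, where $w_j\in UM(A_x)$ implements the $j$th generator of $G$. Spectrum-fixing automorphisms of $A$ are locally inner \cite{PR}. So $Z$ is a locally trivial principal $\T^d$-bundle on which the $w_j$ are continuous fields. Put $w_j=1$ for $d<j\le3$. The relations $w_kw_j=\theta_{jk}(x)w_jw_k$ define a continuous map $\theta:X\to\T^3$. Then
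\[
\tau^z_s=\lambda_{\theta(x)}(s)\,w_1^{s_1}w_2^{s_2}w_3^{s_3}\qquad(s\in\Sigma_x)
\]
defines an element of $T_x$. This field is equivariant in $z$ and continuous on $Z^C$. By Theorem~\ref{twist} it gives a continuous equivariant surjection $Z\to Y$ over $X$, which is open by Proposition~\ref{ct} and Remark~\ref{open}. Hence $Y\cong Z/{\sim}$.
\end{proof}

The proof of (b) uses an integral form of the Peres--Mermin square \cite{Pe,Me}. The parity count below is the usual one for that square. By itself it would exclude only locally constant phases. To exclude continuous phases, we deform the square into its negative.

Let $N=\Z^3\oplus(\Z^3)^*$, with quadratic form $Q(v,f)=f(v)$ and polar form $\langle\xi,\eta\rangle=Q(\xi+\eta)-Q(\xi)-Q(\eta)$. A subgroup is \emph{isotropic} if $Q$ vanishes on it.

\begin{lem}\label{square}
There is a finite family $\mathcal L$ of isotropic subgroups of $N$ with the following property. Let $\beta$ be an integral bilinear form on $N$ with $\beta(\xi,\eta)+\beta(\eta,\xi)\equiv\langle\xi,\eta\rangle\pmod2$. Then no function $c:\bigcup_{\Lambda\in\mathcal L}\Lambda\times\Lambda\to\R$ satisfies all of the following:
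\begin{enumerate}
\item $c(\xi,\eta)\in\frac12\beta(\xi,\eta)+\Z$;
\item $c(-\xi,-\eta)=-c(\xi,\eta)$;
\item for each $\Lambda\in\mathcal L$ there is $g:\Lambda\to\R$ with $c(\xi,\eta)=g(\xi)+g(\eta)-g(\xi+\eta)$ on $\Lambda\times\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
To a basis $(e_1,e_2,e_3)$ of $\Z^3$, with dual basis $(f_1,f_2,f_3)$, attach the array
\[
(\xi_{ab})=\begin{pmatrix}
e_1&e_2&e_1+e_2\\
-f_2&f_1&f_1-f_2\\
e_1-f_2&e_2+f_1&e_1+e_2+f_1-f_2
\end{pmatrix}.
\]
Each line (row or column) has the form $(\xi,\eta,\xi+\eta)$ and generates an isotropic subgroup. A \emph{move} replaces $e_j$ by $e_j\pm e_3$, or $e_3$ by $e_3\pm e_j$, where $j\in\{1,2\}$. It changes $\xi_{ab}$ to $\xi_{ab}+\delta_{ab}$ with $\delta_{ab}\in\Z\delta$, where $\delta=e_3$ in the first case and $\delta=f_3$ in the second. Note that $Q(\delta)=0$ and that $\delta$ is orthogonal to every $\xi_{ab}$.

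The corresponding elementary matrices generate $SL_3(\Z)$. So we can fix a sequence of moves from $(e_1,e_2,e_3)$ to $(-e_1,-e_2,e_3)$, which turns the array into its negative. Let $\mathcal L$ consist, for each of these moves, of the six subgroups generated by $\delta$ and a line of the array being moved.

Suppose that $c$ exists. Put $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=-1$, and for each array in the sequence put
\[
\Phi=\sum_a\epsilon_a\,c(\xi_{a1},\xi_{a2})-\sum_b\epsilon_b\,c(\xi_{1b},\xi_{2b}).
\]
By (1) and bilinearity, $2\Phi$ is an integer and
\[
2\Phi\equiv\beta(\xi_{21},\xi_{12})+\beta(\xi_{12},\xi_{21})\equiv\langle e_2,f_2\rangle=1\pmod 2.
\]
In particular $\Phi\ne0$.

We claim that a move does not change $\Phi$. If it adds $(\delta',\delta'',\delta'+\delta'')$ to the line $(\xi,\eta,\xi+\eta)$, then (3) gives
\[
c(\xi+\delta',\eta+\delta'')-c(\xi,\eta)
=c(\delta',\delta'')-c(\xi,\delta')-c(\eta,\delta'')+c(\xi+\eta,\delta'+\delta'').
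\]
Fix one $g$ as in (3) whose domain contains $\delta$, and put $h_{ab}=g(\delta_{ab})-c(\xi_{ab},\delta_{ab})$. Then the term of row $a$ changes by $\sum_b\epsilon_bh_{ab}$, and the term of column $b$ changes by $\sum_a\epsilon_ah_{ab}$. These changes cancel in $\Phi$.

So the first and last arrays have the same $\Phi$. By (2) they have opposite $\Phi$, a contradiction.
\end{proof}

The next lemma fits this configuration into rank four.

\begin{lem}\label{position}
There are a surjective homomorphism $\xi\mapsto\bar\xi$ of $N$ onto $\Z^4$, injective on each $\Lambda\in\mathcal L$, and a bilinear map $\mu:N\times\Z^4\to\Z$ with $\mu(\xi,\bar\xi)=Q(\xi)$.
\end{lem}

\begin{proof}
The isotropic vectors of a split rational quadratic space of dimension at least $4$ are not covered by finitely many proper subspaces. Indeed, after splitting off a hyperbolic plane, the vectors $(1,-Q(t),t)$ are isotropic, and every nonzero linear form restricts on them to a nonzero polynomial in $t$.

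So there is an isotropic $\kappa_1\in N_\Q$ outside every $\Lambda_\Q$. Similarly, the split $4$-dimensional space $\kappa_1^\perp/\Q\kappa_1$ has an isotropic vector outside the image of every $\Lambda_\Q\cap\kappa_1^\perp$. Lift it to $\kappa_2$. Then $N_0=N\cap(\Q\kappa_1+\Q\kappa_2)$ is an isotropic direct summand of rank $2$ which meets each $\Lambda$ trivially. Let $\bar\xi$ be the image of $\xi$ in $N/N_0\cong\Z^4$.

Extend a basis $\nu_1,\nu_2$ of $N_0$ to a basis $\nu_1,\dots,\nu_6$ of $N$. Define a bilinear form on $N$ whose value at $(\nu_i,\nu_j)$ is $\langle\nu_i,\nu_j\rangle$ for $i<j$, $Q(\nu_i)$ for $i=j$, and $0$ for $i>j$. It equals $Q$ on the diagonal and vanishes on $N\times N_0$, so it induces $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank}\textup{(b)}]
Let $X$ be the space of alternating bilinear forms $\Theta$ on $\R^d$. For $s\in\Z^d$ define a unitary on $\ell^2(\Z^d)$ by $w^\Theta_s\delta_t=e^{\pi i\Theta(s,t)}\delta_{s+t}$. It is strongly continuous in $\Theta$, and $w^\Theta_sw^\Theta_t=e^{\pi i\Theta(s,t)}w^\Theta_{s+t}$. Let $\alpha_s=\Ad w_s$ on $C_0(X,\mathcal K)$. Then $\Sigma_\Theta=\{s:\Theta(s,\Z^d)\subseteq\Z\}$.

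Suppose that $p$ has a continuous section over a nonempty convex open set $W$. By Theorem~\ref{main} it is given by twisting maps $\lambda_\Theta(s)w^\Theta_s$, where
\begin{equation}\label{lam}
\lambda_\Theta(s+t)=e^{\pi i\Theta(s,t)}\lambda_\Theta(s)\lambda_\Theta(t)\qquad(s,t\in\Sigma_\Theta)
\end{equation}
and each $\Theta\mapsto\lambda_\Theta(s)\in\T$ is continuous on $\{\Theta\in W:s\in\Sigma_\Theta\}$.

Write $\Z^d=\Z^4\oplus\Z^{d-4}$, and extend the map $\mu$ of Lemma~\ref{position} by zero on the second summand. For $\Lambda\in\mathcal L$, the map $\xi\mapsto\bar\xi$ is injective on $\Lambda$, and $\mu(\xi,\bar\eta)$ is alternating on $\Lambda$. So there is $\Theta_\Lambda\in X$ with $\Theta_\Lambda(\bar\xi,\cdot)=\mu(\xi,\cdot)$ for all $\xi\in\Lambda$. As $\mathcal L$ is finite, we can choose a large odd integer $k$ and $\Theta_0\in X$, with $k\Theta_0$ integral, such that $\Theta_0+k^{-1}\Theta_\Lambda\in W$ for every $\Lambda$. The form
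\[
\beta(\xi,\eta)=k^2\Theta_0(\bar\xi,\bar\eta)+k\mu(\xi,\bar\eta)
\]
is integral, and $\beta(\xi,\eta)+\beta(\eta,\xi)=k\langle\xi,\eta\rangle$.

For $\xi\in\bigcup\mathcal L$ consider the convex set
\[
W_\xi=\{\Theta\in W:k(\Theta-\Theta_0)(\bar\xi,\cdot)=\mu(\xi,\cdot)\}.
\]
It contains $\Theta_0+k^{-1}\Theta_\Lambda$ whenever $\xi\in\Lambda$. For $\Theta\in W_\xi$ we have $k\bar\xi\in\Sigma_\Theta$ and $\Theta(k\bar\xi,k\bar\eta)=\beta(\xi,\eta)$. By convexity there is a continuous $g_\xi:W_\xi\to\R$ with $\lambda_\Theta(k\bar\xi)=e^{2\pi ig_\xi(\Theta)}$. By \eqref{lam} we can arrange that $g_0=0$ and $g_{-\xi}=-g_\xi$.

Let $\xi,\eta\in\Lambda$. Then $W_\xi\cap W_\eta$ is a nonempty convex subset of $W_{\xi+\eta}$. By \eqref{lam}, the continuous function $g_\xi+g_\eta-g_{\xi+\eta}$ takes values in $\frac12\beta(\xi,\eta)+\Z$ on this set. It is therefore a constant $c(\xi,\eta)$. This $c$ satisfies (1) and (2) of Lemma~\ref{square}, and evaluation at $\Theta_0+k^{-1}\Theta_\Lambda$ gives (3). This contradiction shows that $p$ has no local sections.

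Finally, $Y\to X$ and $Z/{\sim}\to X$ are continuous open surjections, with one-point fibers over the dense set where $\Sigma_\Theta=0$. So in either space two points lie in the same fiber if and only if they have no disjoint neighborhoods. A homeomorphism $Z/{\sim}\to Y$ would therefore cover a homeomorphism of $X$. It would carry the local sections of $Z$ to local sections of $p$, which is impossible.
\end{proof}

\begin{remark}
In this example the unitaries $w_s^*u_s$ commute with $A$. They exhibit $B$ as the tensor product of $\mathcal K$ with the pull-back of $C^*(F_d)$ along the covering $X\to\T^{d(d-1)/2}$, where $F_d$ is the free two-step nilpotent group on $d$ generators. So for $d\ge4$ the map from $\Prim C^*(F_d)$ to the dual of the center has no local sections. In particular, the principal bundle description of \cite{BP} does not extend to all finitely generated two-step nilpotent groups.
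\end{remark}

\end{document}
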